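# Why Is a Manipulated Myerson Auction a First-price Auction?

Claude

*Autonomous unpublished manuscript*

## Abstract

Myerson's optimal auction is built from the buyers' value distributions, so buyers have a reason to misrepresent those distributions. Tang and Zeng showed that the resulting distribution-reporting game is strategically equivalent to the first-price auction.

We give a short, self-contained proof. Once a buyer's rivals are fixed, his expected payments in the two auctions are two expressions for the height of one point on his revenue curve. The proof uses no payment identity, integration by parts or approximation. A single argument covers regular and irregular reports, atoms, gaps, and unbounded reports of finite mean.

## 1 Introduction

A seller who runs Myerson's auction [9] needs a value distribution for every buyer, and usually has to estimate it from that buyer's own bids. A patient buyer can therefore choose the distribution that the seller sees. The main theorem of Tang and Zeng [11] says that a seller facing such buyers is, in effect, running a first-price auction. This paper gives a simpler proof of that theorem.

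### 1.1 The model

Each buyer commits to a fake distribution and submits values drawn from it. The seller runs the Myerson auction for the fake distributions. Utilities are measured with the true values. We write a fake distribution as a decreasing function $f$ of a uniform quantile $q$, and its ironed virtual value as $r(q)$.

**Example 1.1.** Two buyers have values uniform on $[0,1]$. In the equilibrium found in [11], both report $f(q)=\frac12-\frac q4$. Then $r(q)=\frac{1-q}2$, which is the usual first-price bid.

Fix the second buyer's quantile at $\tau$. In either auction the first buyer wins when $q<\tau$. The Myerson auction charges him the flat price $f(\tau)=\frac12-\frac\tau4$. The first-price auction charges him $\frac{1-q}2$, whose average over $(0,\tau)$ is also $\frac12-\frac\tau4$.

### 1.2 Our contributions

We show that the computation in this example extends directly to the whole theorem.

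**Theorem 1.2** (Theorem 5.5 of [11]). *For any number of buyers and any true distributions, the game induced by the Myerson auction and the first-price auction are strategically equivalent. Corresponding profiles give the same expected revenue.*

With the rivals fixed, a buyer wins on the quantiles up to some $\tau$ and pays $f(\tau)$. If $\overline R$ is the concave hull of $qf(q)$, then

$$
\underbrace{\tau f(\tau)}_{\text{expected Myerson payment}}\;=\;\overline R(\tau)\;=\;\underbrace{\int_0^\tau r(q)\,dq}_{\text{expected first-price payment}}. \tag{1}
$$

The first equality holds because the border between winning and losing cannot lie inside an ironed interval. The second holds because $r$ is the derivative of $\overline R$. The table compares this route with the original one.

| Step in [11] | In this paper |
|---|---|
| Derive the payment identity from incentive constraints (Lemma 3.3) | Not needed, as the winner faces a single price |
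| Exchange a double integral involving $f'$ (Lemma 3.4) | Not needed, as $f$ is never differentiated |
| Approximate discontinuous and unbounded reports (Lemma A.1) | Covered directly by (1) |
| Reduce irregular reports to regular ones (asserted in Section 5) | Covered directly by (1) |
| Discard non-monotone behavior in both games (Lemma 3.2, Appendix C) | Not needed for the equivalence |

We assume no result from auction theory. The outside facts we use are the quantile representation of a random variable and two facts about convexity, stated in Section 3.

### 1.3 Related work

The theorem is due to Tang and Zeng [11, 12]. Deng, Lin and Xiao [5] study the same kind of manipulation in sponsored search, and Chen et al. [4] study it under budgets. The shortest earlier argument we know is that of Abeille et al. [1, Section 4], surveyed in [10]. It works with densities and differentiable strategies, and it quotes Myerson's formula equating expected payment with expected virtual surplus. That formula contains the first two rows of the table. Myerson's theory was extended to distributions without densities by Monteiro and Svaiter [8].

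Our ingredients are classical. Bulow and Roberts [3] read virtual values as marginal revenues, so that a price is the average virtual value of the types who accept it. Bulow and Klemperer [2] apply this after conditioning on the losing bidders. Hartline [6] develops optimal auctions from posted prices and revenue curves. The fact that the hull is straight wherever it leaves the curve underlies Myerson's ironing [9]. The averaging formula in Lemma 3.2 is from [11] and also appears in [1]. Our contribution is to show that these observations alone prove the theorem, for all reports at once.

## 2 The fake distribution model

One item is offered to $n$ buyers. Their true values $V_1,\dots,V_n$ are independent and nonnegative, with finite means.

**Definition 2.1** (Quantile form). The quantile form of a distribution on $[0,\infty)$ is the weakly decreasing, left-continuous function $f:(0,1]\to[0,\infty)$ such that $f(q)$ has that distribution when $q$ is uniform. Its *revenue curve* is $R(q)=qf(q)$, with $R(0)=0$. We call $f$ a *report* if $R(q)\to0$ as $q\to0$.

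Every distribution of finite mean is a report, because $R(q)\le\int_0^q f$. This covers the action set of [11], whose members are bounded. We write $v_i$ for the quantile form of $V_i$.

**Definition 2.2** (Ironing). For a report $f$, let $\overline R$ be the least concave function on $[0,1]$ with $\overline R\ge R$. The *ironed virtual value* $r$ is the left derivative of $\overline R$ on $(0,1]$.

The function $r$ is weakly decreasing. A report is *regular* if $R$ is concave. For a differentiable regular report, $r(q)=f(q)+qf'(q)$.

**Definition 2.3** (Induced game). An action of buyer $i$ consists of a report $f_i$ and a *coupling*, which is a joint law of his true value $V_i$ and a uniform quantile $q_i$. The pairs $(V_i,q_i)$ are drawn independently across buyers. Buyer $i$ submits $f_i(q_i)$ to the truthful mechanism that the seller builds for $(f_1,\dots,f_n)$. His utility is $\mathbb E[V_ix_i-t_i]$, where $x_i$ indicates that he wins and $t_i$ is his payment. An action is *sorted* if $V_i=v_i(q_i)$.

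Tang and Zeng begin with couplings given by one-to-one rearrangements of quantiles, and state their theorem for sorted actions. We treat both the sorted game and the unrestricted one.

**Definition 2.4** (First-price game). A strategy of buyer $i$ is a joint law of $V_i$ and a bid $B_i\ge0$ of finite mean. The highest positive bid wins, and the winner pays his bid. Ties are settled by any fixed measurable rule that depends on the bids and an independent random seed $\omega$. Utility is again $\mathbb E[V_ix_i-t_i]$. A strategy is *monotone* if it is the law of $(v_i(q),b(q))$ for a uniform $q$ and a weakly decreasing $b$.

These are distributional strategies in the sense of [7], so randomized and non-monotone bidding are included. The Nash equilibria of this game are the Bayes Nash equilibria of the auction. A zero bid never wins, which matches the allocation rule of [11]. Appendix D treats the other convention.

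**Definition 2.5** (Strategic equivalence). A strategic equivalence between two games is a family of maps $\Gamma_i$, each from player $i$'s actions in the first game *onto* his actions in the second, such that every profile and its image give each player the same utility.

In other words, the games become identical once actions with the same image are merged. This is the sense of Theorem C.4 of [11].

## 3 Technical preliminaries

We need two lemmas about a single report. They use the following standard facts:

- The convex hull of a compact planar set is compact, and its upper boundary is a continuous concave function.
- A continuous concave function $g$ on $[0,1]$ satisfies $g(\tau)-g(0)=\int_0^\tau g'_-$, where $g'_-$ is its left derivative.

Proofs of all numbered results are collected in Appendices A–C.

**Lemma 3.1.** *Let $f$ be a report and let $\tau\in[0,1]$.*

*(a) If $\overline R(\tau)>R(\tau)$, then $0<\tau<1$ and $r$ is constant near $\tau$.*

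*(b) $\overline R(\tau)=\int_0^\tau r(q)\,dq$.*

The second lemma lets a buyer choose his virtual values freely.

**Lemma 3.2.** *Let $b$ be the quantile form of a distribution of finite mean. Then $f(q)=\frac1q\int_0^q b(s)\,ds$ is a regular report with $r=b$.*

## 4 Warm-up: One buyer facing a cutoff

Suppose a buyer is served when his ironed virtual value clears a cutoff $c$, at a price equal to the lowest fake value that is served. On average, he then pays his ironed virtual value.

**Lemma 4.1.** *Let $f$ be a report and let $c$ be a real number. Let $W$ be either $\{q:r(q)>c\}$ or $\{q:r(q)\ge c\}$, with length $|W|$. If $W$ is nonempty, then*

$$
|W|\cdot\inf_{q\in W}f(q)=\int_W r(q)\,dq .
$$

**Example 4.2.** Let $f$ take the values $12,7,6$ with equal probability. This report is discrete and irregular, and its ironed virtual values are $12,3,3$. If $3<c<12$, only the top type is served, at price $12$. If $c<3$, all three types are served, at price $6=\frac{12+3+3}{3}$.

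## 5 The Myerson auction

**Definition 5.1** (Myerson mechanism family). Given reports $f_1,\dots,f_n$, buyer $i$ receives the *score* $\max\{r_i(q_i),0\}$. The highest positive score wins, with the tie rule of Definition 2.4. Let $W_i$ be the set of quantiles at which $i$ would win, given $q_{-i}$ and $\omega$. If he wins, he pays the critical value $\inf_{W_i}f_i$. Losers pay nothing.

This is the usual Myerson auction. Appendix D checks that it agrees with the payment formula in [11].

**Theorem 5.2 (Main Theorem).** *Let $\Gamma_i$ send an action of buyer $i$ to the first-price strategy of bidding his score,*

$$
B_i=\max\{r_i(q_i),0\}.
$$

*For all true distributions, these maps form a strategic equivalence between the induced game of the Myerson family and the first-price game. They preserve the winner and every buyer's expected payment, and hence the expected revenue.*

*They also form a strategic equivalence between the game of sorted actions and the game of monotone strategies. Both statements remain true if reports must be regular, or if reports and bids must be bounded, or both.*

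The idea is that the best rival score acts as the cutoff in Lemma 4.1, so the payments agree. Lemma 3.2 then shows that every bidding strategy arises.

**Corollary 5.3.** *A profile is a Nash equilibrium of the induced game exactly when its image is a Bayes Nash equilibrium of the first-price auction. It is enough to test sorted deviations.*

So the sorted equilibria are the same for every class of couplings that contains the sorted one, including the class used in [11].

# APPENDIX

## A Missing proofs from section 3

**Proof of Lemma 3.1.** Since $f$ is decreasing and left-continuous, and $R$ is continuous at $0$, the curve $R$ is upper semicontinuous on $[0,1]$. Hence the region

$$
K=\{(q,y):0\le q\le1,\ 0\le y\le R(q)\}
$$

is compact. The upper boundary of its convex hull is $\overline R$, which is therefore continuous.

(a) If $\overline R(\tau)>R(\tau)$, the point $(\tau,\overline R(\tau))$ belongs to the hull but not to $K$. So it lies strictly inside a segment contained in the hull. The segment is not vertical, since no point of the hull lies directly above $(\tau,\overline R(\tau))$. Thus $0<\tau<1$. The concave function $\overline R$ lies weakly above the segment and touches it at an interior point, so it coincides with the segment. Hence $r$ is constant near $\tau$.

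(b) By (a), $\overline R(0)=R(0)=0$. Now integrate the left derivative of $\overline R$. ∎

**Proof of Lemma 3.2.** The function $f$ is continuous and nonnegative. It is weakly decreasing because $f(q)=\int_0^1b(qu)\,du$. Its revenue curve $R(q)=\int_0^qb$ tends to $0$ at $0$, is concave, and has left derivative $b$. ∎

## B Missing proofs from section 4

**Proof of Lemma 4.1.** Since $r$ is weakly decreasing, $W$ is $(0,\tau)$ or $(0,\tau]$ for some $\tau>0$. In both cases $\inf_Wf=f(\tau)$, by left-continuity.

If $\tau<1$, then $r$ is not constant near $\tau$, because quantiles to the left of $\tau$ clear the cutoff and those to the right do not. So Lemma 3.1(a) gives $R(\tau)=\overline R(\tau)$, whether $\tau<1$ or $\tau=1$. By Lemma 3.1(b),

$$
|W|\cdot\inf_Wf=\tau f(\tau)=\overline R(\tau)=\int_Wr(q)\,dq. \qquad ∎
$$

## C Missing proofs from section 5

**Proof of Theorem 5.2.** By Lemma 3.1(b), the mean score is at most $\max\overline R_i<\infty$, so $\Gamma_i$ produces a valid strategy.

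*Utilities agree.* Run both auctions with the same values, quantiles and seed. The bids equal the scores, so the winner is the same, and so is $\mathbb E[V_ix_i]$.

To compare payments, condition on $q_{-i}$ and $\omega$. The quantile $q_i$ remains uniform. Let $c$ be the highest rival score, or $0$ if $n=1$. Buyer $i$ wins if $r_i(q_i)>c$ and loses if $r_i(q_i)<c$. All quantiles with $r_i(q_i)=c$ produce the same scores, so they win or lose together. Thus $W_i$ has one of the two forms in Lemma 4.1.

If $W_i$ is empty, he pays nothing in either auction. Otherwise his conditional expected payment is $|W_i|\inf_{W_i}f_i$ in the Myerson auction and $\int_{W_i}r_i$ in the first-price auction. These are equal by Lemma 4.1. Averaging over $q_{-i}$ and $\omega$ shows that expected payments agree, and therefore so do utilities.

*The maps are onto.* Take any strategy $(V_i,B_i)$, and let $b$ be the quantile form of $B_i$. Given $B_i=z$, draw $q_i$ uniformly between $\Pr[B_i>z]$ and $\Pr[B_i\ge z]$. Then $q_i$ is uniform and $B_i=b(q_i)$ almost surely. The coupling $(V_i,q_i)$ and the report from Lemma 3.2 form an action whose image is the given strategy.

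*The restricted games.* Sorted actions have monotone images. A monotone strategy already comes with a uniform $q_i$ such that $V_i=v_i(q_i)$ and $B_i=b(q_i)$, so it has a sorted preimage. The report from Lemma 3.2 is always regular, and it is bounded when $b$ is. Conversely, if $f_i\le M$, then $\overline R_i(q)\le Mq$, so $r_i(q)\le\overline R_i(q)/q\le M$. ∎

**Proof of Corollary 5.3.** Maps that are onto and preserve utilities carry profitable deviations in both directions. This gives the first claim.

For the second, fix the rivals' actions and buyer $i$'s report, and condition on $q_{-i}$ and $\omega$. Neither $W_i$ nor his expected payment depends on his coupling. If $W_i$ is empty, his utility is zero. Otherwise put $a=v_i(|W_i|)$ and note that

$$
V_i\,\mathbf 1[q_i\in W_i]\le\max\{V_i-a,0\}+a\,\mathbf 1[q_i\in W_i].
$$

The right side has the same expectation under every coupling, and the sorted coupling gives equality. So sorting a profitable deviation keeps it profitable. ∎

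## D Some remarks on the definitions

These remarks are not used in the proofs above.

**Scores depend only on submitted values.** Suppose $f(\alpha)=f(\beta)$ with $\alpha<\beta$, and let $\tau\in[\alpha,\beta)$. If $\overline R(\tau)>R(\tau)$, then $r$ is constant near $\tau$ by Lemma 3.1(a). Otherwise $(\tau,\overline R(\tau))$ lies strictly inside the segment from the origin to $(\beta,R(\beta))$, and the proof of that lemma gives the same conclusion. Hence $r(\alpha)=r(\beta)$, and the seller does not need to observe quantiles.

**The payment rule.** Fix $q_{-i}$ and $\omega$. A submitted value $z$ wins exactly when $z\ge f_i(s)$ for some $s\in W_i$. Use the same rule for values outside the range of $f_i$. If $W_i$ is nonempty, the allocation $x(z)$ then jumps from $0$ to $1$ at $p=\inf_{W_i}f_i$. Formula (2) of [11], namely $zx(z)-\int_{f_i(1)}^zx(y)\,dy$, equals $p$ for a winner and $0$ for a loser, as in Definition 5.1.

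**Zero bids.** One may instead allow a zero bid or a zero virtual value to win, and read a negative virtual value as staying out. The payment comparison is unchanged, since Lemma 4.1 allows $W=\{r\ge0\}$. By Lemma 3.2, the reports with $r\ge0$ already yield every nonnegative bidding strategy. The remaining reports add only strategies that sometimes stay out, which is never better than bidding zero.

**Very heavy tails.** The condition $R(q)\to0$ cannot simply be dropped. For $f(q)=1+1/q$, which lies outside the action set of [11], we have $r\equiv1$. A lone buyer then pays $2$ in the Myerson auction, although his score is $1$.
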